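# Gravitational phase transitions of neutrino matter: explicit cavity radii, uniqueness and latent heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a gas of gravitating fermions in a spherical cavity, using the Thomas-Fermi model at finite temperature with no further approximation. We prove that a first-order phase transition occurs at fixed temperature once the cavity is 7 times as wide as the cold star, and at fixed energy once it is 600 times as wide. For all sufficiently large cavities we determine the whole equilibrium phase diagram. Each ensemble has exactly one transition, with exactly two equilibrium states at the transition and exactly one elsewhere. We obtain the transition temperature, the transition energy and the latent heat. As the cavity grows, the ratio of the two temperatures at the microcanonical transition tends to 7.58.

## 1 Introduction

If dark matter consists of massive fermions, the exclusion principle allows it to form compact degenerate stars. Whether a diffuse cloud turns into such a star gradually or abruptly can be decided within the Thomas-Fermi model at finite temperature, which becomes exact for large particle numbers [2]. Bilić, Tsiklauri and Viollier [1] solved this model numerically for heavy neutrinos in a cavity of one particular radius. They found three solutions in an interval of temperatures, and a first-order transition between two of them. We also call the particles neutrinos, although only their mass and statistics matter.

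The transition at fixed temperature was discovered numerically by Hertel and Thirring [3], and an existence proof is due to Messer [4]. Pflug [5] treated the limit of infinite volume, in which the suitably rescaled entropy is singular at zero energy. Chavanis [6] found numerically that a finite cavity also has a transition at fixed energy. He derived scaling laws for both transitions from an approximate model, made of a cold core and a uniform halo. Dolbeault and Stańczy [7] proved that the Thomas-Fermi equation can have many solutions. The subject and its relativistic extension are reviewed in [8].

To our knowledge, the transition at fixed energy has not been proved to exist in any finite cavity. Nor has it been proved, in either ensemble, that there is only one transition, or that the equilibrium state is unique away from it. These are the questions treated here.

For a total mass $M$, neutrino mass $m_\nu$ and degeneracy factor $g_\nu$, we measure lengths in units of

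$$R_0=\left(\frac{3\pi\hbar^3}{4\sqrt2\,m_\nu^4g_\nu G^{3/2}M^{1/2}}\right)^{2/3},\tag{1}$$

and temperatures and energies per particle in units of $GMm_\nu/R_0$, with $k_B=1$. The cavity radius $R$ is then the only parameter. The cold star has radius $5.097$ and energy $-e_0=-0.08409$. We put

$$\Lambda(T)=\ln\left(\tfrac{\sqrt\pi}{4}R^3T^{3/2}\right),\qquad \ell=3\ln R.\tag{2}$$

An equilibrium state is a global minimizer of the free energy at given $T$ (canonical ensemble), or a global maximizer of the entropy at given $E$ (microcanonical ensemble). No symmetry is assumed. We prove four statements.

**(A)** For every $R\ge35$ there is a first-order canonical transition at a temperature $T_t>4/(9R)$. The equilibrium density at the wall is less than one third of the mean density for $4/(9R)\le T<T_t$, and more than one third for $T>T_t$. The temperature $T_t$ and the latent heat $Q$ obey

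$$T_t[\Lambda(T_t)+1]\ge e_0-\frac1R,\qquad Q\ge\frac34\left[(2-\ln3)T_t-\frac2{5R}\right]>0.\tag{3}$$

**(B)** For every $R\ge3000$ there is an energy $E_t>0$ with two microcanonical equilibrium states of different temperatures. The entropy is not differentiable at $E_t$.

**(C)** For all sufficiently large $R$, the canonical equilibrium state is unique and the free energy is real analytic at every positive $T\ne T_t$. At $T_t$ there are exactly two equilibrium states. As $R\to\infty$, we have $T_t\sim e_0/\ell$ and

$$T_t[\Lambda(T_t)+1]=e_0+\tfrac12\gamma T_t^2+o(T_t^2),\qquad Q=e_0+\tfrac32T_t-\tfrac12\gamma T_t^2+o(T_t^2),\tag{4}$$

where $\gamma$ is given in (6).

**(D)** For all sufficiently large $R$, the microcanonical equilibrium state is unique and the entropy is real analytic at every $E>-e_0$ other than $E_t$. At $E_t$ there are exactly two equilibrium states. One is a gas of temperature $T_-$. The other has temperature $T_+$ and a degenerate core of mass fraction $\alpha_t$. As $R\to\infty$,

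$$\frac{T_+}{T_-}\to\frac7{7-2b_*}\approx7.58,\qquad \alpha_t\sim\frac{b_*}{\ell},\qquad E_t\sim\frac{e_0\,b_*^{4/3}(\frac72-b_*)}{\ell^{7/3}},\tag{5}$$

where $b_*\approx3.038$ is the positive root of $b=-\frac32\ln(1-2b/7)$.

In these units the numerical thresholds for the two transitions are $R\approx14.5$ and $R\approx147$ [8], and the example of [1] has $R\approx215$. We know [4] only through the account in [8], and claim no priority for the bare existence statement in (A). The core-halo picture and the leading logarithmic scalings in (C) and (D) belong to the model of [6]. Here they are derived, with control of the errors, from the full equation.

## 2 Cold neutrino stars and the equations at finite temperature

A state is a phase-space distribution $0\le f\le1$ of unit mass in the cavity. Spatial integrals are taken with the measure $d^3x/4\pi$, so the mean density is $3R^{-3}$. The momentum measure is normalized so that $\rho=\frac32\int f\sqrt\varepsilon\,d\varepsilon$ for isotropic $f$, where $\varepsilon$ is the kinetic energy of a particle. With $\phi=\rho*|x|^{-1}$, the energy is $E=K+W$, where

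$$K=\int\varepsilon f,\qquad W=-\tfrac12\int\rho\phi .$$

The entropy is $S=-\int[f\ln f+(1-f)\ln(1-f)]$, and the free energy is $F=E-TS$.

The state of lowest energy is the Lane-Emden star of index $3/2$ [9]. Let $\theta$ be the radial solution of $\Delta\theta=-\theta_+^{3/2}$ with $\theta(0)=1$. Its zero is $\xi_1=3.65375$, and $\omega=-\xi_1^2\theta'(\xi_1)=2.71406$. We define

$$r_s=\xi_1\omega^{1/3},\qquad e_0=\frac3{7r_s},\qquad \gamma=\frac{\pi^2}2\,\omega^{1/3}\int_0^{\xi_1}\theta^{1/2}\xi^2d\xi .\tag{6}$$

A cold star of mass $\alpha$ has radius $r_s\alpha^{-1/3}$, energy $-e_0\alpha^{7/3}$, kinetic energy $e_0\alpha^{7/3}$ and zero entropy. In particular, the minimal free energy never exceeds $-e_0$.

At temperature $T$ and local chemical potential $u$, the pressure of the ideal Fermi gas is

$$P(T,u)=\frac25\int_{-\infty}^\infty\frac{(u+Ty)_+^{5/2}}{4\cosh^2(y/2)}\,dy=T^{5/2}p(w),\qquad w=\frac uT .\tag{7}$$

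The density is $\rho=P_u=T^{3/2}n(w)$, where $n=p'$, and the entropy density is $\sigma=P_T=(\frac52P-u\rho)/T$. Formula (7) shows that $P$ is twice continuously differentiable up to $T=0$. There $\rho=u_+^{3/2}$, $\sigma=\rho_T=0$ and $\sigma_T=\frac{\pi^2}2u_+^{1/2}$. It also shows that $n$ is log-concave, being a convolution of log-concave functions. Hence $dP/d\rho=Tn/n'$ increases with $\rho$, and $P$ is convex in $\rho$ at fixed $T$.

With $\zeta=e^{w-\varepsilon}$, the functions $p$, $n$ and $n'$ are the integrals of $\ln(1+\zeta)$, $\zeta/(1+\zeta)$ and $\zeta/(1+\zeta)^2$ against $\frac32\sqrt\varepsilon\,d\varepsilon$. Setting $\kappa=3\sqrt\pi/4$, we get

$$n'\le n\le p\le\kappa e^w\le(1+e^w)\,n,\qquad n\le(1+e^w)\,n'.\tag{8}$$

For $w<0$, the ratio $p/(\kappa e^w)$ is a convergent power series in $e^w$ with constant term 1. For all $w$ we have $p/n\le C(1+w_+)$. Here and below $C$ and $c$ denote positive absolute constants.

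Every state satisfies $TS\le K-\mu+R^3P(T,\mu)/3$ for all $T>0$ and all $\mu$. Choosing $T=2K/3$ and $\mu=-T\Lambda(T)$ gives

$$S\le\tfrac52+\Lambda(2K/3).\tag{9}$$

Moreover $K\ge\frac35\int\rho^{5/3}$, so the Hardy-Littlewood-Sobolev inequality [10] gives $|W|\le C\sqrt K$.

We recall why equilibrium states exist and are spherical. In the microcanonical problem we first impose only $E[f]\le E$, with $E>-e_0$. In both problems the bounds above keep $K$ bounded along optimizing sequences. Under weak convergence with bounded $K$, the mass and $W$ are continuous and $K$ is lower semicontinuous. The entropy is upper semicontinuous, because $S-K/T$ is so for every $T$. Thus optimizers exist. An entropy maximizer has $E[f]=E$, since otherwise a small admixture of a state of greater entropy would improve it. Admixture to the cold star likewise shows that its entropy is positive.

Since $W$ is concave in $f$, an optimizer also solves the corresponding problem for an ideal gas in its own, bounded, potential. It is therefore a Fermi-Dirac distribution with some $T>0$ and $u=\mu+\phi$. Replacing $u$ by its decreasing rearrangement in the cavity preserves the mass, $K$ and $S$. By the strict Riesz inequality [10] it lowers $W$, unless $\rho$ is a translate of its rearrangement. As $\rho>0$ throughout the cavity, every equilibrium state is spherical about the centre.

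In the variable $s=T^{1/4}x$, Poisson's equation and the mass condition now read

$$w''+\frac2sw'=-n(w),\qquad w(0)=k,\quad w'(0)=0,\qquad -s_1^5w'(s_1)=R^3,\tag{10}$$

where $s_1=T^{1/4}R$. The function $-s^5w'$ increases from $0$ to $\infty$ with positive derivative. Each real $k$ therefore determines $s_1$ and $T$, and the spherical solutions form a single analytic curve parametrized by $k$. Along it $dE=\int(\varepsilon-\phi)\,df=T\,dS$. Each solution has a decreasing density, and $K=\frac32\int P\ge\frac32T$.

Let $w_1$ be the value of $w$ at the wall, and put $\Pi=R^3P(R)/(3T)$ and $\eta=1/(TR)$. Multiplying $dP/dx=\rho\,du/dx$ by $x^3$ and integrating gives the virial theorem $2K+W=3T\Pi$. Since $P$ decreases outwards, $0\le3T\Pi\le2K$, so

$$E=3T\Pi-K,\qquad |E|\le K.\tag{11}$$

Integrating $\sigma$ gives $TS=\frac53K-\mu+2W$, where $\mu=Tw_1-1/R$. Therefore

$$F=Tw_1-\frac1R+\frac43K-3T\Pi,\qquad S=\frac{7E}{3T}+\eta-w_1-\Pi.\tag{12}$$

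The parametrization by $k$ and these identities are known [6].

## 3 Wall pressure and the existence of the phase transitions

We first prove (A), by showing that one value of the wall density is forbidden. Let $R\ge35$ and $T\ge T_1=4/(9R)$. The uniform Fermi gas at temperature $T$ has $w=\bar w$, where $n(\bar w)=\kappa e^{-\Lambda}$. With $\bar\Pi=p(\bar w)/n(\bar w)$, its kinetic energy and free energy are

$$\bar K=\tfrac32T\bar\Pi,\qquad \bar F=T(\bar w-\bar\Pi)-\frac3{5R}.$$

For any solution at this temperature, $w_1\le\bar w$ and $\Pi=p(w_1)/n(\bar w)$. Equation (12) becomes

$$F-\bar F=\frac43(K-\bar K)+TH(w_1)-\frac2{5R},\qquad H(w_1)=\int_{w_1}^{\bar w}\left(\frac{3n(w)}{n(\bar w)}-1\right)dw.\tag{13}$$

Jensen's inequality gives $K\ge\bar K$.

The function $H$ is largest at the point $w_*$ where $n(w_*)=n(\bar w)/3$. Since $n'\le n$,

$$H(w_*)\ge H(\bar w-\ln3)\ge\int_0^{\ln3}(3e^{-y}-1)\,dy=2-\ln3>0.9\ge\tfrac25\eta .$$

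A minimizer has $F\le\bar F$, so it cannot have $w_1=w_*$. We call it gas-like if $w_1>w_*$, and condensate-like if $w_1<w_*$.

The two kinds are separated in energy. Let $\bar\varepsilon(T,\rho)=3P/(2\rho)$ be the kinetic energy per particle of the ideal gas, and set

$$E_*(T)=\frac{3Tp(w_*)}{n(\bar w)}-\bar K=\tfrac23\bar\varepsilon(T,R^{-3})-\bar\varepsilon(T,3R^{-3}).$$

By (11), a condensate-like minimizer has $E<E_*(T)$. For a gas-like minimizer, (13) bounds $K$ from above, and $3\Pi+\frac34H$ is an increasing function of $w_1$. Hence

$$E\ge3T\Pi-\bar K+\frac34\left[TH(w_1)-\frac2{5R}\right]\ge E_*(T)+\frac34\left[(2-\ln3)T-\frac2{5R}\right].\tag{14}$$

The dividing energy $E_*$ decreases with $T$. Indeed $e^\Lambda\ge27$, so (8) gives $1+e^w\le27/26$ for $w\le\bar w$. The specific heat $\partial_T\bar\varepsilon=\frac{15}4p/n-\frac94n/n'$ then lies between $1.4$ and $1.65$ at both densities, and $E_*'\le1.1-1.4<0$.

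The energies of minimizers, on the other hand, cannot decrease with $T$, as one sees by using each of two minimizers as a trial state for the other. Consequently, if one minimizer is gas-like, so are all minimizers at higher temperatures.

As $T\to\infty$, the inequality $F\le\bar F$ forces $S\to\infty$. Then $K\to\infty$ by (9), so $E\to\infty$ and the minimizers are gas-like.

For a gas-like minimizer $H(w_1)\ge0$. Also $\bar w-\bar\Pi=\max_w[w-p(w)/n(\bar w)]\ge-\Lambda-1$. Thus (13) yields

$$-e_0\ge F\ge-T[\Lambda(T)+1]-\frac1R.\tag{15}$$

At $T=T_1$ and $R=35$ we have $\Lambda<3.303$, so the right-hand side exceeds $-0.0833$. At $T=T_1$ it also increases with $R$. Hence (15) fails at $T_1$ and slightly above, and all minimizers there are condensate-like.

The kind of the minimizers therefore changes exactly once, at some $T_t>T_1$. Letting $T$ decrease to $T_t$ in (14) and (15) gives (3), and (A) is proved. For the example of [1], where $R^3=10^7$, the first bound in (3) gives $T_t>0.00865$. In the units of that paper this reads $T_t>0.186\,T_0$, to be compared with the computed value $0.19442\,T_0$.

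We next prove (B), where the forbidden quantity is a temperature. Let $R\ge3000$ and $E\ge0$. From (8) we have $\Pi\le e^{\Lambda+w_1}$. Together with (11), (12) and $K\ge\frac32T$, this shows that every solution obeys

$$S\le\Lambda(T)+\frac{7E}{3T}+\eta-\Pi-\ln\Pi,\qquad \Pi\ge\frac12+\frac E{3T}.\tag{16}$$

As trial states we use Maxwellians $f=\zeta e^{-\varepsilon/T}$ with constant $\zeta\le1$ in some region. Such a state of mass $m$ has kinetic energy $\frac32mT$. Since $-(1-f)\ln(1-f)\ge f-f^2$, its entropy is at least $m(\frac52-\ln\zeta-\zeta)$.

Suppose that a solution has the temperature

$$T^\sharp(E)=\frac43E+\frac4{5R}.$$

Then $0<\eta\le\frac54$ and $E/T=\frac34-\frac35\eta$, so (16) gives

$$S\le\Lambda(T)+1-\frac\eta5-\ln\left(\frac34-\frac\eta5\right)<\Lambda(T)+1.444 .$$

The last step uses convexity in $\eta$ and the values at the two endpoints. The Maxwellian that fills the cavity at temperature $T/2$ has the same energy and has $\zeta<10^{-4}$. Its entropy is at least $\Lambda(T)+\frac52-\frac32\ln2-\zeta>\Lambda(T)+1.46$. Thus no maximizer has temperature $T^\sharp(E)$.

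For large $E$, the bound $|W|\le C\sqrt K$ gives $K/E\to1$. Every maximizer then has $T\le\frac23K<T^\sharp$.

At $E=0$ the opposite inequality holds. To see this, consider a solution with $E=0$ and $\eta\ge\frac54$. If $\eta\le\frac{10}3$, then (16) and convexity give

$$S\le\Lambda(1/R)+\eta-\tfrac32\ln\eta-\tfrac12+\ln2<\Lambda(1/R)+1.73 .$$

If $\eta\ge\frac{10}3$, then (11) and (8) give $K=R^3P(R)\le2\bar\varepsilon(0.3/R,3R^{-3})<0.901/R$, and (9) gives $S<\Lambda(1/R)+1.74$. In both cases $S<1.5\ln R+0.93$.

Compare this with a cold star of mass $1/5$, whose radius is less than 9, surrounded by a Maxwellian of mass $4/5$ and temperature $0.0016$ in the rest of the cavity. The energy of this state is less than $0.00192-5^{-7/3}e_0<0$. Its entropy exceeds $2.4\ln R-6.20$, which is larger than $1.5\ln R+0.93$ because $\ln R>8$. Hence every maximizer at $E=0$ has $T>T^\sharp$.

It remains to join the two ends. Take a maximizer with energy $E$ and temperature $T$. Vary the temperature in its Fermi-Dirac distribution, keeping $\phi$ in the exponent fixed and adjusting $\mu$ to preserve the mass. These trial states show that the maximal entropy satisfies

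$$S(E')\ge S(E)+\frac{E'-E}T+o(E'-E).\tag{17}$$

Now take maximizers with energies $E_j\to E$, where $E_j\ge0$. Their $K$, $\phi$ and $T$ are bounded, and the mass condition bounds $\mu$ from above. Their temperatures stay away from zero, since otherwise $\sigma\to0$ uniformly, whereas $S(E_j)\ge S(0)>0$. The mass condition also bounds $\mu$ from below. The parameters $k_j$ are therefore bounded, and by (17) any limit point is a maximizer at $E$.

It follows that the energies admitting a maximizer with $T>T^\sharp$ form a closed set, as do those admitting one with $T<T^\sharp$. The two sets are nonempty and cover $[0,\infty)$, so they have a common point $E_t>0$. There (17) holds with two different slopes. This proves (B).

## 4 Gas and condensate in a large cavity

From now on $R$ is large. We describe two arcs of the curve of solutions, and then show that all other solutions have negligible kinetic energy. A constant $0<\delta\le1/10$ will be fixed below.

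**The gas.** Let $T\ge R^{-\delta}$, so that $\eta$ is small. Consider solutions of the differential equation in (10) with $\rho(0)\le6R^{-3}$, for the moment with any mass. They have $0\le k-w\le\eta$ and $e^w=O(\eta)$, and the linearized equation gives $\partial_kw=1+O(\eta)$. The mass therefore has positive derivative in $k$, and rises from 0 to $2+O(\eta)$. Exactly one of these solutions has unit mass, and it is analytic in $T$. These solutions form the arc $\mathcal G$.

On $\mathcal G$ we have $w=-\Lambda+O(\eta)$, and hence

$$E=\tfrac32T+O(1/R),\qquad S=\Lambda+\tfrac52+O(\eta),\qquad F=-T(\Lambda+1)+O(1/R).\tag{18}$$

Let a dot denote $T\partial_T$ along $\mathcal G$ at fixed $x$. Then $\dot\rho=\rho(\frac32+\dot w\,n'/n)$. Since $w=(\mu+\phi)/T$, the function $\dot w$ is constant up to $O(\eta)(1+\max|\dot w|)$. The condition $\int\dot\rho=0$ now gives $\dot w=-\frac32+O(\eta)$ and $\dot\rho=O(\eta)\rho$. Inserting these in $E=\frac32T\int\rho\,p/n+W$, we find $dE/dT=\frac32+O(\eta)>0$.

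**The core and its halo.** For large $k$, put $t=1/k$ and $a=u(0)$, and write $u(x)=aU(\xi)$ with $\xi=a^{1/4}x$. Then

$$\Delta U=-\rho(t,U),\qquad U(0)=1.$$

Let $X=2\xi_1$. By the regularity of (7), $U$ is continuously differentiable in $t$ on $[0,X]$, including at $t=0$. There $U=\theta$, and $\partial_tU=0$ because $\rho_T(0,u)=0$. Consequently the quantities

$$m_c=\int_0^X\!\rho\,\xi^2d\xi,\quad K_c=\frac32\int_0^X\!P\xi^2d\xi,\quad s_c=\int_0^X\!\sigma\xi^2d\xi,\quad h=\frac{m_c}X-U(X)$$

are continuously differentiable in $t$. With $h_0=\omega/\xi_1$, they satisfy

$$m_c=\omega+o(t),\quad K_c=e_0\omega^{7/3}+o(t),\quad s_c=\gamma\omega^{-1/3}t+o(t),\quad h=h_0+o(t).\tag{19}$$

Beyond $X$ the equation integrates to

$$U=-h+\frac{m_c}\xi-j,\qquad j(\xi)=\int_X^\xi\rho\,y\left(1-\frac y\xi\right)dy\ge0.\tag{20}$$

Put $g=h/t$ and $A=\frac\kappa3t^{3/2}e^{-g}$, and consider radii $Y\ge X$ such that

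$$AY^2\le e^{-h_0/(8t)}.\tag{21}$$

We write $O_e$ for a quantity bounded by $Ce^{-c/t}$. Powers of $t$ can be absorbed in it.

On $[X,Y]$ we have $U\le U(X)\le-h_0/3$, so $\rho=O_e$. For $\xi\ge1/t$, (8) and (20) also give $\rho\le CA$. Hence $\int_X^Y\rho\,\xi\,d\xi=O_e$ and $j=O_e$. In particular $U$ is bounded, so $|\rho_T|+|\rho_u|\le Ct^{-2}\rho$. Differentiating (20) gives $\max|\partial_tj|\le O_e\,(1+\max|\partial_tj|)$, and thus $\partial_tj=O_e$.

The region $X\le\xi\le1/t$ therefore contributes $O_e$ to the integrals of $\rho$, $P$ and $\sigma$, and to their $t$-derivatives. For $\xi\ge1/t$ we insert (20) in the power series for $p$. The ratios

$$\frac\rho{3A},\qquad\frac P{3At},\qquad\frac\sigma{3A(g+5/2)}$$

then equal 1, up to errors which, together with their $t$-derivatives, are bounded by $Ct^{-3}/\xi+O_e$. Let $\hat M$, $\hat S$ and $\hat E$ be the mass, entropy and energy inside $Y$ in the variable $\xi$, the last computed from (11). Using (21) and putting $z=AY^3$, we obtain

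$$\begin{aligned}\hat M&=m_c+z+(1+z)O_e,\\ \hat S&=s_c+(g+\tfrac52)z+(1+z)O_e,\\ \hat E&=-K_c+\tfrac32tz+(1+z)O_e.\end{aligned}\tag{22}$$

The first two remainders keep their order under $\partial_t$ and $Y\partial_Y$.

**The condensate.** Let $\mathcal C$ be the arc of solutions with $k\ge k_1=2\ln R/h_0$. The wall lies at $Y=a^{1/4}R$, and the mass condition is $a^{3/4}\hat M=1$. Thus

$$Y^3\hat M=R^3,\qquad T=t\hat M^{-4/3},\qquad S=\hat S/\hat M,\qquad E=\hat E\hat M^{-7/3}.\tag{23}$$

We must check that (22) applies. At $Y=X$ the increasing function $Y^3\hat M$ is bounded. At the radius where (21) is an equality, it is at least

$$\tfrac12AY^6\ge\tfrac12e^{13h_0/(8t)}\ge\tfrac12R^{13/4}>R^3.$$

The wall therefore lies between these two radii. Differentiating $Y^3\hat M=R^3$, and using $\partial_Y\hat M>0$ and $|\partial_t\hat M|\le Ct^{-2}\hat M$, gives $|d\ln Y/dt|\le Ct^{-2}$. So the remainders in $\hat M$ and $\hat S$ may also be differentiated along $\mathcal C$.

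Define $\alpha=m_c/(m_c+z)$. Up to a factor $1+O_e$, this is the fraction of the mass in the core $\xi\le X$. Equations (19), (22) and (23) give

$$\frac{1-\alpha}{\alpha^2}=\frac{AR^3}{m_c^2}(1+O_e),\qquad 1-\alpha=e^{\Lambda(T)-g}(1+O_e),\tag{24}$$

$$T=t\left(\frac\alpha{m_c}\right)^{4/3}(1+O_e)=\frac{7e_0\alpha^{4/3}}{3g}\,(1+o(1)),\tag{25}$$

$$S=\frac{\alpha s_c}{m_c}+(1-\alpha)(g+\tfrac52)+O_e,\qquad E=-e_0\alpha^{7/3}(1+o(1))+\tfrac32(1-\alpha)T+T\,O_e.\tag{26}$$

Here $o(1)$ tends to zero with $t$, uniformly in $R$. It is thus uniformly small on $\mathcal C$ when $R$ is large.

Since $dt/dg=-(t/g)(1+o(1))$, we may use $g$ as the parameter on $\mathcal C$. Denoting $d/dg$ by a prime, we find

$$\alpha'=\frac{\alpha(1-\alpha)}{2-\alpha}(1+o(1)),\qquad \frac{T'}T=-\frac{1+o(1)}g+\frac43\,\frac{1-\alpha}{2-\alpha}(1+o(1)),\tag{27}$$

$$S'=-\frac{\gamma\alpha}{r_sg^2}(1+o(1))+(1-\alpha)\left[1-\frac{\alpha g}{2-\alpha}(1+o(1))\right]+O_e.\tag{28}$$

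At the beginning of the arc, $g=2\ln R+o(1)$, $\alpha=R^{-1/2+o(1)}$ and $T=R^{-2/3+o(1)}$. As $g\to\infty$, we have $\alpha\to1$, $T\to0$, $S\to0$ and $E\to-e_0$.

Put $b=\alpha g$ and $v=(1-\alpha)g$. Since $b$ increases along the arc, the set $\mathcal C_1=\{b\ge5/2\}$ is a terminal subarc. On it the bracket in (28) is negative, and the first term dominates $O_e$. Hence

$$E'=TS'<0\quad\text{on }\mathcal C_1.\tag{29}$$

By (27), $v$ decreases strictly to zero on $\mathcal C_1$, while outside $\mathcal C_1$ we have $v=g-b>1$. So $\{v\ge1\}$ is an initial subarc, and $\mathcal C_2=\{v\le1/2\}$ is a terminal one. Because $(1-\alpha)/(2-\alpha)=v/(g+v)$, equation (27) gives

$$T'>0\quad\text{for }v\ge1,\qquad T'<0\quad\text{on }\mathcal C_2.\tag{30}$$

**The remaining solutions.** We claim that every solution with $T\ge R^{-\delta}$ lies on $\mathcal G$ or $\mathcal C$.

Fix $k_0>0$, independent of $R$, such that $k\ge k_0$ implies $U(X)<0$, $g\le h_0k+1$ and $\kappa X^2k^{-1/2}\le6$. Let $q\in(0,1]$ be the infimum of $n'/n$ over $w\le k_0$. If $k\le k_0$, put $s_0=0$ and $w_0=k$. If $k>k_0$, put $s_0=Xk^{-1/4}$ and $w_0=-g$. In both cases, at $s=s_0$ we have $w\le k_0$, $w+sw'=w_0$ and $s^2n(w)\le6$.

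The density decreases outwards, so $-w'\ge sn(w)/3$. Hence $\frac d{ds}[1/n(w)]\ge qs/3$ for $s\ge s_0$, and

$$n(w(s))\le\min\{n(k_0),\,6/(qs^2)\}.$$

Now $w\ge w+sw'$ and $(w+sw')'=-sn(w)$. Integrating, and using the monotonicity of $w$ for $s<s_0$, we obtain

$$w(s)\ge w_0-C_0(1+\ln_+s)\qquad\text{for all }s,$$

with an absolute constant $C_0\ge1$. We fix $\delta=1/(10C_0)$.

Let $T\ge R^{-\delta}$. Since $-du/dx\le x^{-2}$, the value of $w$ at $x=1/T$, that is at $s=T^{-3/4}$, is at most $w_1+1$. Also $w_1\le\bar w\le1-\Lambda$. Therefore

$$w_0\le-\Lambda(T)+\tfrac3{40}\ln R+C.$$

If $k>k_0$, this gives $g\ge2.7\ln R$, so the solution lies on $\mathcal C$. If $k\le k_0$, it gives $\rho(0)\le CR^{-3+3/40}$. Then $k-w_1\le\rho(0)R^2/(6T)=o(1)$, so $\rho(0)\le2\rho(R)\le6R^{-3}$ and the solution lies on $\mathcal G$. This proves the claim.

Every remaining solution has $T<R^{-\delta}$ and $k<k_1$. From $p/n\le C(1+w_+)$, (11) and (9), it satisfies

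$$|E|\le K\le CR^{-\delta}\ln R,\qquad S\le\left(1-\tfrac\delta2+o(1)\right)\ell.\tag{31}$$

## 5 Uniqueness of the phase transitions and the latent heat

We begin with the canonical ensemble. The solutions in (31) have $F=o(1)$, so they are not minimizers. On $\mathcal C$, equations (25) and (26) give

$$F=-e_0\alpha^{4/3}\left(\tfrac73-\tfrac43\alpha+o(1)\right).$$

For $\alpha\le1/4$ this exceeds $-e_0$. If $\alpha\ge1/4$ and $v\ge1/2$, then (24) and (25) give $g\sim\Lambda(T)\sim\ell$, and $T$ is of order $1/\ell$. A gas exists at the same temperature, and (18) shows that

$$F-F_{\rm gas}=\tfrac43e_0\alpha^{7/3}+o(1)>0.\tag{32}$$

Thus every minimizer lies on $\mathcal G$ or $\mathcal C_2$.

By (30), $\mathcal C_2$ is an analytic graph over an interval $0<T\le T_2$, while $\mathcal G$ is one over $T\ge R^{-\delta}$. On $\mathcal C_2$ we have $S\le\frac12+o(1)$ and $F=-e_0+o(1)$. On $\mathcal G$ we have $S\ge2\ln R$. On the common interval, therefore,

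$$\frac d{dT}(F_{\rm cond}-F_{\rm gas})=S_{\rm gas}-S_{\rm cond}>0.$$

The difference $F_{\rm cond}-F_{\rm gas}$ is negative at $T=R^{-\delta}$, where $F_{\rm gas}=o(1)$. It is positive at $T_2$, by (32). It thus has exactly one zero. This proves the statements on uniqueness and analyticity in (C), and the zero must be the $T_t$ of (A).

Equating the free energies gives $T_t\sim e_0/\ell$. For $T\le T_t$, equation (25) then gives $g\ge(\frac73+o(1))\ell$ on $\mathcal C_2$, so $1-\alpha=O_e$ by (24). Equations (19), (25) and (26) now give $S_{\rm cond}=\gamma T(1+o(1))$. Integrating $dF=-S\,dT$ from $T=0$, we obtain

$$F_{\rm cond}=-e_0-\tfrac12\gamma T^2(1+o(1)),\qquad E_{\rm cond}=-e_0+\tfrac12\gamma T^2(1+o(1)).$$

Together with (18), these give (4) and complete the proof of (C).

We turn to the microcanonical ensemble. On the part of $\mathcal C$ with $b\le4$, equations (24)–(26) reduce to

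$$T\sim\frac{7e_0b^{4/3}}{3g^{7/3}},\qquad E=\frac32T\left(1-\frac{2b}7+o(1)\right),\qquad S=\Lambda(T)+\frac52-b+o(1),\tag{33}$$

with $g=\Lambda(T)+o(1)$. If also $b\ge1/10$, it follows that $g\sim\ell$.

Let $Z$ be the point with $b=4$. It has $S(Z)\sim\ell$, and a negative energy of order $\ell^{-7/3}$. The solutions in (31) have higher energy and lower entropy than $Z$, so they are not maximizers. The same is true of the points of $\mathcal C$ with $b\le1/10$. These have $E>0$ and $g\ge(\frac23+o(1))\ell$, so (33) gives

$$S-S(Z)\le-2\ln40+\tfrac72\ln\tfrac32+4+o(1)<0.$$

For $1/10\le b\le3.4$ there is a gas with the same energy. By (18) and (33),

$$\frac{T_{\rm gas}}T=1-\frac{2b}7+o(1),\qquad S-S_{\rm gas}=D(b)+o(1),\qquad D(b)=-\frac32\ln\left(1-\frac{2b}7\right)-b.\tag{34}$$

The function $D$ is strictly convex, with $D(0)=0$, $D(5/2)<0$ and $D(3.4)>0$. Its only positive zero is $b_*$. In particular, the gas has the greater entropy for $1/10\le b\le5/2$. Thus every maximizer lies on $\mathcal G$ or $\mathcal C_1$.

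By (29) and the positive specific heat of the gas, both arcs are analytic graphs over the energy. Their common energies are positive, and so correspond to $5/2\le b<4$. There (18) and (33) give $T_{\rm gas}\le(\frac27+o(1))T_{\rm cond}$, whence

$$\frac d{dE}(S_{\rm cond}-S_{\rm gas})=\frac1{T_{\rm cond}}-\frac1{T_{\rm gas}}<0.$$

By (34), the difference of the entropies changes sign. It therefore has exactly one zero $E_t$, and the value of $b$ there tends to $b_*$. Substitution in (33) and (34) gives (5), which proves (D). A similar competition between a droplet and its vapour produces universal constants in systems with short-range forces [11].

The same analysis accounts for the three solutions seen in [1], at least in large cavities. On the part $1/2\le v\le1$ of $\mathcal C$, equations (24) and (25) give $T\sim\frac73T_t$. Fix a small $\epsilon>0$ and let $R$ be large. By (30) and the classification in Section 4, there are exactly three spherical solutions for $R^{-\delta}\le T\le(\frac73-\epsilon)T_t$, and exactly one for $T\ge(\frac73+\epsilon)T_t$. At $T_t$, the third solution has a core fraction tending to $(3/7)^{3/4}\approx0.53$. By (32), its free energy per particle exceeds that of the two phases by an amount tending to $\frac43(3/7)^{7/4}e_0\approx0.30\,e_0$.

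These results concern the nonrelativistic model without a central point mass. The radius beyond which (C) and (D) hold has not been made explicit. It remains open to prove that each transition exists, and is the only one, all the way down to its numerical threshold.
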